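\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Universal Scattering and Dense Spectral Singularities in Coupled $\PT$-Symmetric Quantum Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when identical copies of one complex potential, coupled in series and in parallel, can approximate every reciprocal scattering matrix. For a $\PT$-symmetric cell this happens when the wave number lies in a Bloch pass band and the two reflection amplitudes differ, however slightly. Accuracy $\epsilon$ then requires $O(\log(1/\epsilon))$ cells, and this order is optimal for series-parallel networks. On compact parts of a pass band one network can approximate any continuous response, and hence any prescribed pattern of broken and unbroken phases. We prove that the spectral singularities of the coupled systems are dense in the pass bands of a nondegenerate family of cells, and that no network has one in a stop band. We also give explicit networks whose lasing threshold is exponentially small in the number of cells.
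\end{abstract}

\maketitle

\emph{Introduction.} One-dimensional $\PT$-symmetric potentials~\cite{Bender} scatter waves in ways that real potentials cannot. The eigenvalues of their scattering matrix leave the unit circle at exceptional points~\cite{Chong,Ge}, and their reflection may vanish on one side only~\cite{Lin}. At a spectral singularity~\cite{Mosta09} the same structure is both a laser and a coherent perfect absorber (CPA laser)~\cite{Longhi,Chong}. In a single cell these effects occur at special values of the wave number and of the gain. It is natural to ask how far they can be moved by connecting copies of the cell.

Cells in series are described by the Chebyshev formula for the transfer matrix~\cite{Sprung}. Jiang~\cite{Jiang} derived a transfer matrix for cells in parallel, found that identical parallel cells keep their exceptional points while their spectral singularities shift, and suggested glued Cayley trees as a further application. Achilleos, Aur\'egan and Pagneux~\cite{Achilleos} showed that a periodic chain can be a CPA laser only where the transmission amplitude of its cell is real and of modulus above one; see also Ref.~\onlinecite{GeFeng}. Zheng~\cite{Zheng} found a threshold of order $1/N$ for a tight-binding chain of $N$ cells. These works treat one connection pattern at a time. General synthesis is known when the elements can be tuned individually, for circuits~\cite{Milton} and for invisible potentials~\cite{Mosta14} at one frequency. For a single fixed element, the closest results are the universality of any nontrivial beam splitter on three or more modes~\cite{Bouland}, and the density of zeros and of scalar edge weights produced by series-parallel graphs in the Potts model~\cite{Sokal,Bencs}.

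This Letter treats all connection patterns together. First we obtain a necessary and sufficient condition for one complex cell to generate a dense set of scattering matrices, with the optimal order for the number of cells (Result 1). Secondly we show that, for $\PT$-symmetric cells, the approximation can be made uniform over a range of wave numbers and gains (Result 2). Finally we find the closure of the set of spectral singularities of all networks (Result 3), and illustrate the effect of coupling on the threshold with an exactly solvable network. The admittance formalism used below is classical~\cite{Tellegen,Berkolaiko}, and the logarithmic bound adapts the covering by contractions of Bez\'akov\'a \emph{et al.}~\cite{Bezakova}.

\emph{Transfer matrix of series-parallel connection.} A cell is an interval $0\le x\le\ell$ on which $-\psi''+V\psi=k^2\psi$, with $k>0$ and $V$ complex and integrable. The column $(\psi,\psi'/k)$ is carried across it by
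\begin{equation}
\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad AD-BC=1. \nonumber
\end{equation}
Unless stated otherwise we assume $B\ne0$. A network $G$ is a finite graph with a copy of the cell, in either orientation, on each edge. Free leads are attached at two vertices $O$ and $O'$. At every vertex $\psi$ is continuous and the outward derivatives sum to zero.

Let $\psi=(\psi_1,\psi_2)$ now denote the values at $O$ and $O'$. Let $J=(J_1,J_2)$ be $-B/k$ times the sums of the derivatives pointing into the network at these points. If the boundary values of the solutions are exactly the pairs with $J=Y_G\psi$, we call $Y_G$ the admittance of $G$. Writing
\begin{equation}
X=[x_1,x_0,x_2]=\begin{pmatrix}x_1&-x_0\\-x_0&x_2\end{pmatrix}, \nonumber
\end{equation}
we find that the single cell has admittance $Y=[A,1,D]$. The incoming and outgoing amplitudes $u$ and $v$ on the leads satisfy $\psi=u+v$ and $J=iB(v-u)$, so the scattering matrix is
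\begin{equation}\label{S}
S=(iB-Y_G)^{-1}(iB+Y_G).
\end{equation}

Parallel connection adds admittances, and exchanging the two ends gives $X^r=[x_2,x_0,x_1]$. For a series connection we eliminate the value at the common vertex and obtain
\begin{equation}\label{series}
X\circ Z=\Big[x_1-\frac{x_0^2}{\Delta},\ \frac{x_0z_0}{\Delta},\ z_2-\frac{z_0^2}{\Delta}\Big],\qquad \Delta=x_2+z_1 .
\end{equation}
All three operations are homogeneous of degree one. A series-parallel network is one built from cells by these operations. It is called regular if every $\Delta$ in its construction is nonzero, and then $Y_G$ is a rational function of $A$ and $D$. When $x_0\neq0$, the transfer matrix from $(\psi_1,-J_1)$ to $(\psi_2,J_2)$ is
\begin{equation}\label{M}
M(X)=\frac1{x_0}\begin{pmatrix}x_1&1\\ x_1x_2-x_0^2&x_2\end{pmatrix},
\end{equation}
and these matrices multiply under series connection.

We need two consequences of Eq.~(\ref{series}). For $z_1\ne0$ and $n\to\infty$,
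\begin{equation}\label{T}
X\circ(nZ)=nP+T_\tau X+O(1/n),
\end{equation}
where
\begin{equation}
P=[0,0,z_2-z_0^2/z_1],\qquad T_\tau X=[x_1,\tau x_0,\tau^2x_2],\qquad \tau=z_0/z_1 . \nonumber
\end{equation}
Thus many parallel copies of $Z$ act as a transformer of ratio $\tau$ together with a shunt $nP$. The shunt vanishes for $Z=[1,\tau,\tau^2]$. Placing such a transformer on each side, and writing $\Gamma_Z(X)=Z^r\circ(X\circ Z)$, we get
\begin{equation}\label{Gamma}
\Gamma_{n[1,\tau,\tau^2]}(X)\longrightarrow\tau^2X .
\end{equation}
Both limits are uniform on bounded sets of $X$. By Cauchy's estimates the derivatives in $X$ converge as well.

There is one obstruction to reaching arbitrary admittances. Multiplying the condition at each vertex by $\psi^*$ and summing gives Tellegen's identity~\cite{Tellegen}
\begin{equation}\label{tell}
\psi^\dagger J=\sum_e\psi_e^\dagger Y\psi_e ,
\end{equation}
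valid on any graph, where $\psi_e$ contains the two end values on the edge $e$. Consider the condition
\begin{equation}\label{U}
\im A\,\im D<0,\qquad |NA+D|<2\sqrt N,\qquad\text{where } N=-\frac{\im D}{\im A}.
\end{equation}
Note that $NA+D$ is real. If (\ref{U}) fails, then $\re(e^{i\theta}Y)$ is positive semidefinite for some $\theta$. Indeed, if $\im A\,\im D\ge0$, one of $\pm\im Y$ is positive semidefinite. Otherwise let $s$ be the sign of $NA+D$, and choose $t$ so that the first diagonal entry of $s\re Y+t\im Y$ is $1/\sqrt N$. The second is then $|NA+D|-\sqrt N\ge\sqrt N$, so the determinant is nonnegative. In both cases Eq.~(\ref{tell}) gives, for every solution on every network,
\begin{equation}\label{sector}
\re(e^{i\theta}\psi^\dagger J)\ge0 .
\end{equation}
This excludes an open set of symmetric scattering matrices.

\emph{Attainable scattering matrices.} We now assume (\ref{U}) and show that there is no other obstruction. Reversing the cell if necessary, we take $\im A>0>\im D$. For later use we let $(A,D)$ range over a compact set $\Omega$ of one of three types:
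\begin{enumerate}
\item[(a)] a single point satisfying (\ref{U});
\item[(b)] a small closed polydisc centred at such a point;
\item[(c)] the set $A=D^*=\alpha+i\eta$ with $|\alpha|\le1-\delta$ and $\delta\le\eta\le1/\delta$, where $0<\delta<1$.
\end{enumerate}
In each case $A$ stays in a closed disc in the open upper half-plane, and $D$ in one in the lower half-plane. Let $\cA$ be the uniform closure on $\Omega$ of the complex polynomials in $A$ and $D$. It is $\mathbb C$ in case (a), and consists of the continuous functions holomorphic in the interior in case (b). In case (c) it consists of all continuous functions, by the Stone--Weierstrass theorem. A function in $\cA$ without zeros is invertible in $\cA$. The norm $\|X\|$ is the largest modulus of the three entries over $\Omega$.

Call a closed subset of $\cA^3$ stable if it is preserved by sums, by reversal, and by Eq.~(\ref{series}) whenever $\Delta$ has no zero. Let $\cK$ be the closure of the admittances of the series-parallel networks that are regular throughout $\Omega$. It is the smallest stable set containing $Y$. Let $\cC$ be the closure of the positive multiples of elements of $\cK$. By homogeneity it is the smallest stable set containing all $\lambda Y$ with $\lambda>0$. The argument has four steps.

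(i) \emph{A negative cell is enough.} Let $\cS$ be $\cK$ or $\cC$, and suppose that $-Y\in\cS$. We show that $\cS=\cA^3$.

The set $\cS\cap(-\cS)$ is stable and contains the generators of $\cS$, so $\cS$ is an additive group. Take $X,Z\in\cS$ with $z_1$ invertible. The difference of consecutive terms in Eq.~(\ref{T}) tends to $P$, so $P\in\cS$. Subtracting $nP$ then gives $T_\tau X\in\cS$. The choice $Z=Y-Y^r=[A-D,0,D-A]$ has $\tau=0$ and shows that $[x_1,0,0]\in\cS$. By reversal and subtraction the three entries separate:
\begin{equation}
\cS=\cS_1\times\cS_0\times\cS_1,\qquad A,D\in\cS_1,\qquad 1\in\cS_0, \nonumber
\end{equation}
with closed additive groups $\cS_0$ and $\cS_1$. Now take $Z=[nA,j,0]$ with integers $j$ and $n\neq0$. It follows that $\cS_0$ is invariant under multiplication by $j/(nA)$. It is therefore invariant under multiplication by every real polynomial in $1/A$ without constant term.

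Such polynomials approximate every complex polynomial $f(A)$ uniformly. To see this, note that $\zeta=1/A$ lies in a closed disc disjoint from its complex conjugate. By Runge's theorem one polynomial in $\zeta$ approximates $f(1/\zeta)/\zeta$ on this disc and its Schwarz reflection on the conjugate disc. Replace the coefficients by their real parts and multiply by $\zeta$.

The same holds for $D$, so $\cS_0=\cA$. We may then take $Z=[A,fA,0]$ for any $f\in\cA$, which shows that $f^2\cS_1\subset\cS_1$. Since $f=(\frac{f+1}2)^2-(\frac{f-1}2)^2$ and $A\in\cS_1$ is invertible, $\cS_1=\cA$.

(ii) \emph{A glued Cayley tree gives a negative cell.} We show that $-Y\in\cC$ in case (a). Put $\Lambda_\lambda=\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2})$, so that $M(\lambda Y)=\Lambda_\lambda M(Y)\Lambda_\lambda^{-1}$. A chain of cells with weights $1,N,\dots,N^{n-1}$ has transfer matrix
\begin{equation}
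\Lambda_N^{\,n}H^n,\qquad H=\Lambda_N^{-1}M(Y),\qquad \mathrm{Tr}\,H=\frac{NA+D}{\sqrt N}. \nonumber
\end{equation}
By (\ref{U}) the eigenvalues of $H$ are distinct and of modulus one. Hence $H^n\to I$ along a sequence $n\to\infty$. Reversal replaces $M$ by $\sigma M^{-1}\sigma$, where $\sigma=\mathrm{diag}(1,-1)$. Follow the chain by its mirror image, which gives the radial part of a glued tree with branching ratio $N$, and remove the first cell. Along that sequence the transfer matrix is
\begin{equation}
\sigma H^{-n}\sigma H^nM(Y)^{-1}\longrightarrow M(Y)^{-1}=M(-Y^r).
\end{equation}
Attaching a cell of weight $\lambda$ gives $\Delta=x_2+\lambda A$ or $x_2+\lambda D$, which vanishes for at most one $\lambda$. An arbitrarily small change of the weights therefore makes each of these chains regular, and its admittance then lies in $\cC$. The admittance is continuous in $M$ where $M_{1,2}\ne0$, so $-Y^r\in\cC$ and $-Y\in\cC$. By (i), $\cC=\cA^3$.

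(iii) \emph{Real weights can be removed.} We show that $\cK=\cA^3$ whenever $\cC=\cA^3$, and also in case (b). Use Eq.~(\ref{Gamma}) with $\tau=i$. There is an open set $\mathcal N\subset\mathbb C^3$ such that, for $Z\in\mathcal N$, the map $X\mapsto X+\Gamma_Z(X)$ is defined on the closed unit ball, has Lipschitz constant at most $1/2$, and takes values of norm at most $1/4$.

If $\cC=\cA^3$, there are a network $G$ and a number $\mu>0$ with $Y_G/\mu\in\mathcal N$ throughout $\Omega$. In case (b) such a network exists at the centre by (ii), and it serves on every sufficiently small polydisc. Taking parallel copies of $G$, we may assume $\mu\ge2\|Y\|$. By homogeneity,
\begin{equation}
\Psi(X)=X+\Gamma_{Y_G}(X) \nonumber
\end{equation}
is a contraction of the ball of radius $\mu$ in $\cA^3$. Its fixed point $X_*$ has norm at most $\mu/4$. Iterating from $Y$ shows that $X_*\in\cK$. Now iterate from $X_0=X_*+Y$, which is in the ball and in $\cK$. All iterates $X_j$ lie in $\cK$, and
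\begin{equation}
\sum_{j=0}^{n-1}\Gamma_{Y_G}(X_j)=X_n-X_0\longrightarrow-Y .
\end{equation}
The left side belongs to $\cK$. Hence $-Y\in\cK$, and (i) gives $\cK=\cA^3$.

(iv) \emph{The number of cells.} Fix a point satisfying (\ref{U}) and a radius $\rho$. By (iii) and Eq.~(\ref{Gamma}) with $\tau=1/2$, there is a network $G$ such that $\Gamma=\Gamma_{Y_G}$ has the following properties on the ball of radius $2\rho$: the difference $\Gamma(X)-X/4$ has norm less than $\rho/16$ and Lipschitz constant less than $1/8$. Then $\Gamma$ has Lipschitz constant less than $1/2$. Moreover, for $\|U\|\le\rho/8$ the equation $\Gamma(X)=U$ has a solution with $\|X\|\le\rho$, because $X\mapsto4U-4(\Gamma(X)-X/4)$ is a contraction of that ball.

Choose finitely many network admittances $W_j$, of norm less than $5\rho/4$, such that every point of the ball of radius $\rho$ is within $\rho/8$ of one of them. The maps $g_j(X)=W_j+\Gamma(X)$ preserve the ball of radius $2\rho$, and their images of the ball of radius $\rho$ cover that ball. Any target $X$ with $\|X\|\le\rho$ can therefore be written as $g_{j_1}(\cdots g_{j_n}(X')\cdots)$ with $\|X'\|\le\rho$. Replace $X'$ by the nearest $W_j$. Each $g_j$ uses its argument only once, so this gives a network $G_n$ with $O(n)$ cells and
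\begin{equation}\label{digits}
\|Y_{G_n}-X\|\le2^{-n}\rho .
\end{equation}
The bounds on $\Gamma$ and $\|W_j\|$ persist on a small polydisc that does not depend on $n$ or $X$. On it $G_n$ is regular and $\|Y_{G_n}\|\le2\rho$.

Conversely, a series-parallel network with at most $n$ cells is a word of length at most $2n-1$ in the four symbols $Y$, $Y^r$, $+$ and $\circ$, in prefix notation. There are fewer than $16^n$ such words. If their admittances come within $\epsilon$ of every point of the ball of radius $\rho$ in $\mathbb C^3$, comparison of volumes gives $16^n\ge(\rho/\epsilon)^6$. We arrive at our main result.

\medskip
\noindent\textbf{Result 1.} \emph{Let $B\neq0$. If (\ref{U}) fails, every network obeys (\ref{sector}). If (\ref{U}) holds, the scattering matrices of series-parallel networks are dense among all complex symmetric $2\times2$ matrices. More precisely, for $0<\epsilon<\rho/2$, every $X$ with $\|X\|\le\rho$ is within $\epsilon$ of the admittance of such a network with at most $c_1\log(\rho/\epsilon)$ cells, where $c_1$ depends only on $A$, $D$ and $\rho$. Some of these $X$ require at least $\frac32\log_2(\rho/\epsilon)$ cells.}
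\medskip

There are only $e^{O(n\log n)}$ networks of arbitrary topology with $n$ cells. The same volume argument shows that they can improve on this order by at most a factor $\log\log(1/\epsilon)$.

\emph{Coupled $\PT$-symmetric scatterers.} Now let $V(\ell-x)=V(x)^*$. Then $B$ and $C$ are real, and $A=D^*=\alpha+i\eta$. In the plane-wave basis the transfer matrix takes the form used in Ref.~\onlinecite{Jiang},
\begin{equation}\label{abc}
\begin{pmatrix}a^*&ib\\-ic&a\end{pmatrix},\qquad a=\alpha-\frac i2(B-C),\qquad b-c=2\eta .
\end{equation}
Here $\alpha=\cos\phi$ defines the Bloch phase, and the reflection amplitudes are $ic/a$ and $ib/a$. In (\ref{U}) we have $N=1$, so the condition becomes
\begin{equation}
|\alpha|<1,\qquad\eta\ne0 .
\end{equation}
The cell must be in a pass band and have unequal reflection amplitudes.

Reversing every cell of a network conjugates its admittance, since $Y^r=Y^*$. Let $\widetilde G$ be obtained from $G$ by reversing every cell and exchanging $O$ with $O'$. The parallel connection of $G$ and $\widetilde G$ is a $\PT$-symmetric network. If $Y_G=X$, its admittance is
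\begin{equation}\label{pqw}
[p+iq,w,p-iq],\qquad p+iq=x_1+x_2^*,\qquad w=2\re x_0 .
\end{equation}
For $w\ne0$, its value of $b-c$ is $2q/w$. The symmetry of the scattering matrix is broken when $|b-c|>2$, that is, when $|q|>|w|$~\cite{Ge,Jiang}. Identical parallel cells leave $q/w$ unchanged, which is the invariance found in Ref.~\onlinecite{Jiang}. We show next that general connections can give $q/w$ any profile.

We need $-Y\in\cC$ in case (c). Step (ii) does not apply, because the recurrence of $H^n$ is not uniform in $\phi$. Let $\Sigma$ be the set of functions $y$ with $[y,0,0]\in\cC$. It is a closed convex cone, contains $0$, and is invariant under conjugation. Take a real $g\in\Sigma$ with $|g|\le\delta$, and numbers $0<\kappa\le1$ and $0<\nu<1$. Then
\begin{equation}
Z=\tfrac{1-\kappa}2Y+\tfrac{1+\kappa}2Y^r+[0,0,g]=[\alpha-i\kappa\eta,\ 1,\ \alpha+i\kappa\eta+g] \nonumber
\end{equation}
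belongs to $\cC$. Starting from $y_0=0$, define $[y_{j+1},0,0]=Z\circ[\nu y_j,0,0]$. The denominators $\zeta_j=z_2+\nu y_j$ satisfy
\begin{equation}
\zeta_{j+1}=s-\frac{\nu}{\zeta_j},\qquad s=(1+\nu)\alpha+g+i(1-\nu)\kappa\eta . \nonumber
\end{equation}
Since $\im\zeta_0>0$ and $\im s>0$, they all lie in the upper half-plane. Thus every $y_j$ is defined and belongs to $\Sigma$.

The fixed points obey $\zeta_+\zeta_-=\nu$ and $\zeta_++\zeta_-=s$. Exactly one of them, $\zeta_+$, is in the upper half-plane. From $\im s=(1-\nu/|\zeta_+|^2)\im\zeta_+$ we get $|\zeta_-|<|\zeta_+|$. Each step multiplies $(\zeta_j-\zeta_+)/(\zeta_j-\zeta_-)$ by $\zeta_-/\zeta_+$, so $\zeta_j\to\zeta_+$ uniformly on the compact set $\Omega$. Now let $\nu\to1$. Because $|2\alpha+g|\le2-\delta$, this limit is also uniform, and it gives
\begin{equation}\label{branch}
-\frac g2+i\Big(\sqrt{1-(\alpha+g/2)^2}-\kappa\eta\Big)\in\Sigma .
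\end{equation}
Adding the complex conjugate shows that $-g\in\Sigma$. For any $y\in\Sigma$ we may take $g=t(y+y^*)$ with small $t>0$, and conclude that $-y=y^*-g/t\in\Sigma$. Hence $\Sigma$ is a real vector space. Subtracting Eq.~(\ref{branch}) at two values of $\kappa$, with $g=0$, shows that $i\eta\in\Sigma$.

For $Z\in\cC$ with $z_1$ invertible, the shunt in Eq.~(\ref{T}) is $P=(Z^r\circ0)^r$. Its nonzero entry lies in $\Sigma$, so $-P\in\cC$, and $\cC$ is invariant under $T_\tau$. The choice $Z=[i\eta,0,0]$, $X=Y$ gives $A\in\Sigma$. Therefore $\pm[A,0,D]$ and $[0,1,0]$ belong to $\cC$. Next take $Z=[i\eta,\delta,0]$ and apply $T_\tau$ twice. The cone of functions $x_0$ with $[0,x_0,0]\in\cC$ is thus invariant under multiplication by $-h$, where $h=\delta^2/\eta^2\in[\delta^4,1]$, and hence also by $1-h$. It contains $1$, so it contains
\begin{equation}
\sum_{j\ge0}(-h)(1-h)^j=-1 . \nonumber
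\end{equation}
We conclude that $-Y=-[A,0,D]+[0,-1,0]\in\cC$. Steps (i) and (iii) now give the following.

\medskip
\noindent\textbf{Result 2.} \emph{On any compact subset of the strip $|\alpha|<1$, $\eta>0$, every continuous symmetric matrix function of $(\alpha,\eta)$ is a uniform limit of admittances of series-parallel networks. If it has the form $[p+iq,w,p-iq]$ with real $p,q,w$, the networks can be chosen $\PT$-symmetric.}
\medskip

Here a function on the compact subset is first extended continuously to a set of type (c). For the last assertion, approximate half of the target and use Eq.~(\ref{pqw}).

Suppose that the cell depends continuously on $k$ and on a gain parameter $\gamma$. Let $Q$ be a compact set of parameters on which $B\ne0$ and $(k,\gamma)\mapsto(\alpha,\eta)$ is one-to-one into the strip. By Eq.~(\ref{S}), every continuous symmetric $S(k,\gamma)$ with $1+S$ invertible is approximated uniformly on $Q$. Given two disjoint closed subsets of $Q$, we may also take $w=1$, with $q=0$ on the first and $q=2$ on the second. A single $\PT$-symmetric network is then unbroken on the first set and broken on the second, whatever the phase of its cells.

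We turn to the spectral singularities, the points where there is a solution with $u=0$ and $v\ne0$. None exists on any graph if $\eta=0$ or $|\alpha|\ge1$. For $\eta=0$ the matrix of the cell is real, so each edge conserves flux and $v=0$. For $\eta\neq0$ and $|\alpha|\ge1$ we have $BC=\alpha^2+\eta^2-1>0$, so $B\ne0$. Equation~(\ref{tell}) then reads
\begin{equation}
iB\,v^\dagger v=\sum_e\big[\alpha(|\psi_{e1}|^2+|\psi_{e2}|^2)-2\re\psi_{e1}^*\psi_{e2}\big]+i\eta\sum_e\big(|\psi_{e1}|^2-|\psi_{e2}|^2\big). \nonumber
\end{equation}
The first sum must vanish. Each of its terms, multiplied by the sign of $\alpha$, is at least $(|\psi_{e1}|-|\psi_{e2}|)^2$. Hence $|\psi_{e1}|=|\psi_{e2}|$ on every edge, the second sum vanishes, and $v=0$.

For a network of the form (\ref{pqw}), the lasing condition $\det(Y_G-iB)=0$ and the absorbing condition $\det(Y_G+iB)=0$ both reduce to
\begin{equation}\label{cpa}
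p=0,\qquad q^2=B^2+w^2 .
\end{equation}
We now solve these equations exactly near a prescribed point. Let the cell depend real-analytically on $(k,\gamma)$ in a connected open set. Call a point admissible if $|\alpha|<1$ and if $\eta$, $B$ and the Jacobian $\partial(\alpha,\eta)/\partial(k,\gamma)$ are nonzero there. Near an admissible point we can use $A=\alpha+i\eta$ as a coordinate. Denote its value at the point by $A_0$, and that of $B$ by $B_0$.

Put $X_0=[i\sqrt{B_0^2+4},1,0]$ and $\rho=\|X_0\|+1$. Fix a polydisc about $(A_0,A_0^*)$ small enough for (iii) and (iv). For any $L>0$, step (iii) gives a network whose admittance is within $1$ of $[L(A-A_0),0,0]$ on this polydisc. Connect it in parallel with a network $G_n$ from (iv), whose target is $X_0$ minus the value of the first network at the centre. The total admittance is
\begin{equation}
[L(A-A_0),0,0]+R,\qquad \|R\|\le2\rho+1,\qquad \|R(A_0,A_0^*)-X_0\|\le2^{-n}\rho . \nonumber
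\end{equation}
Since $R$ is holomorphic, Cauchy's estimates bound its derivatives on the polydisc of half the radius, independently of $L$ and $n$. Symmetrize this network as in Eq.~(\ref{pqw}). For $D=A^*$ we obtain
\begin{equation}\label{theta}
p+i\big(q-\sqrt{B^2+w^2}\big)=L(A-A_0)+E(A).
\end{equation}
On a fixed disc about $A_0$, the function $E$ has a Lipschitz bound $L_1>0$ independent of $L$ and $n$. By the choice of $X_0$, we have $E(A_0)=O(2^{-n})$. Fix $L=2L_1$. For large $n$ the map $A\mapsto A_0-E(A)/L$ is a contraction of the closed disc of radius $2|E(A_0)|/L$ about $A_0$. Its fixed point solves Eq.~(\ref{cpa}), with $w$ close to $2$. The network has $O(n)$ cells.

Finally, suppose that the Jacobian is not identically zero. Then neither is $\eta$, and neither is $B$, since $B\equiv0$ would imply $\alpha^2+\eta^2\equiv1$. By analyticity the admissible points are dense in the pass bands.

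\medskip
\noindent\textbf{Result 3.} \emph{No network of identical $\PT$-symmetric cells has a spectral singularity where $|\alpha|\ge1$. Every admissible point is within $\epsilon$ of an exact CPA-laser point of a $\PT$-symmetric series-parallel network with $O(\log(1/\epsilon))$ cells. If the Jacobian is not identically zero, the closure of the set of spectral singularities of all networks equals the closure of the pass-band region $\{(k,\gamma):|\alpha|<1\}$.}
\medskip

For comparison, Eq.~(\ref{abc}) shows that $a=0$ requires $\alpha=0$ and $B=C$, and hence $|\eta|\ge1$. A periodic chain of $N$ cells has $\eta_N=\eta\sin N\phi/\sin\phi$, and identical chains in parallel have the same $\eta_N$. Such arrays can therefore lase only if $|\eta|\ge1/N$. The following network does much better.

Take a block of $m$ cells in series, at a point where $\cos m\phi=0$. By the Chebyshev formula and Eq.~(\ref{M}), its admittance is $X=[i\eta,\omega,-i\eta]$, with $\omega=\sin\phi/\sin m\phi=\pm\sin\phi$. Two oppositely oriented blocks in parallel give $F=X+X^r=[0,2\omega,0]$, a lossless quarter-wave section. Equation~(\ref{M}) yields
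\begin{equation}
M(F)^3=M(-F),\qquad M(F)M(2F)=\mathrm{diag}(-2,-\tfrac12). \nonumber
\end{equation}
Three sections in series thus have admittance $-F$. Connecting them in parallel with $2X$ gives a core with admittance $[2i\eta,0,-2i\eta]$. The pair formed by $2F$ followed by $F$ is an exact transformer. One such pair on each side, with $2F$ outermost, multiplies the admittance of the core by $4$. Use $n$ pairs on each side, and connect one more $F$ between the leads. This $\PT$-symmetric network has $(12n+10)m$ cells, and $p=0$, $q=2\cdot4^n\eta$, $w=2\omega$. By Eq.~(\ref{cpa}) it is a CPA laser when
\begin{equation}\label{thr}
\cos m\phi=0,\qquad |\eta|=4^{-n}\sqrt{B^2/4+\sin^2\phi}.
\end{equation}

As a concrete case, let $V=i\gamma W$, where $W\neq0$ is real and $W(\ell-x)=-W(x)$. At $\gamma=0$ we have $\alpha=\cos k\ell$ and $B=\sin k\ell$. First-order perturbation theory gives
\begin{equation}
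\eta=\gamma\eta_1(k)+O(\gamma^2),\qquad \eta_1(k)=\frac1{2k}\int_0^\ell W(x)\sin k(\ell-2x)\,dx . \nonumber
\end{equation}
By uniqueness of the sine transform, $\eta_1$ has only isolated zeros. The Jacobian at $\gamma=0$ is $-\ell\,\eta_1(k)\sin k\ell$, so Result 3 applies to every such profile.

Choose $k_0$ with $\cos mk_0\ell=0$ and $\eta_1(k_0)\neq0$. As $m$ varies, these wave numbers are dense. By the implicit function theorem the curve $\alpha=\cos k_0\ell$ has the form $k=k(\gamma)$ near $(k_0,0)$, and along it $\eta=\gamma\eta_1(k_0)+O(\gamma^2)$. For large $n$, the intermediate value theorem gives a solution of Eq.~(\ref{thr}) on this curve at
\begin{equation}
\gamma_n=\frac{\sqrt5\,|\sin k_0\ell|}{2|\eta_1(k_0)|}\,4^{-n}\,\big(1+o(1)\big).
\end{equation}
For fixed $m$, the gain needed to lase near $k_0$ is exponentially small in the number of cells.

\emph{Conclusion.} Copies of one complex cell with $B\ne0$ either obey the inequality (\ref{sector}) on every graph, or approximate all reciprocal scattering matrices with logarithmically many cells in series and in parallel. For $\PT$-symmetric cells with unequal reflection amplitudes, the dividing line is the Bloch band edge. Inside a pass band, the connection pattern alone can prescribe the response and the broken phase, and can place a CPA-laser point arbitrarily close to any admissible point. In a stop band no connection produces a spectral singularity. These results concern linear stationary scattering with ideal junctions. We have not estimated the constant $c_1$ or the number of cells needed in Result 2. Nor do we claim dynamical stability, which can fail even for periodic chains~\cite{Zheng}. Which responses remain attainable by stable networks is an open question.

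\end{document}
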